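# A Spitzer formula for the Dirichlet heat kernel of $\Delta^{\alpha/2}+a^\beta\Delta^{\beta/2}$ beyond the Dini condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove explicit sharp two-sided estimates for the Dirichlet heat kernel of $\Delta^{\alpha/2}+a^\beta\Delta^{\beta/2}$ in fat open sets whose flatness is only square-Dini. The usual boundary factor is wrong in general for such sets. The correct factor is $\exp(-\int_0^t\mathbb P_x(X_u\notin D)\,du/u)$, which can be expressed through the volume density of $D^c$. The estimates are uniform in $a\in[0,\infty)$, and they are global in time when the hypotheses hold at all scales. We show that the square-Dini condition is optimal. Within this class of sets, we also characterize those in which the usual estimate holds. The results are new already for the fractional Laplacian.

## 1. Introduction

Let $d\ge1$, $0<\beta<\alpha<2$ and $a\ge0$. Let $X$ be the Lévy process in $\mathbb R^d$ with generator $\Delta^{\alpha/2}+a^\beta\Delta^{\beta/2}$, where $\Delta^s=-(-\Delta)^s$. Put
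$$\Phi(r)=r^\alpha\wedge a^{-\beta}r^\beta,\qquad r_a=a^{-\beta/(\alpha-\beta)}\in(0,\infty].$$
Thus $d\log\Phi(r)$ equals $\alpha\,dr/r$ for $r<r_a$ and $\beta\,dr/r$ for $r>r_a$. By Chen and Kumagai [CK] and scaling, the transition density satisfies, uniformly in $a$,
$$p(t,x,y)\asymp \Phi^{-1}(t)^{-d}\wedge\frac{t}{|x-y|^d\Phi(|x-y|)}.\tag{1.1}$$
For a nonempty open set $D\ne\mathbb R^d$, let $\tau_D$ be the exit time, $p_D$ the Dirichlet heat kernel, and $\delta_D(x)=\operatorname{dist}(x,D^c)$.

### Previous results

Chen, Kim and Song [CKS1, Theorem 1.1] proved that for $C^{1,1}$ open sets, with $a$ and $t$ in bounded ranges,
$$p_D(t,x,y)\asymp\Big(1\wedge\frac{\Phi(\delta_D(x))}{t}\Big)^{1/2}\Big(1\wedge\frac{\Phi(\delta_D(y))}{t}\Big)^{1/2}p(t,x,y).\tag{1.2}$$
They also obtained the large-time estimate for bounded $D$. Later work went in three directions.

* **More general processes and large times.** Estimates of the form (1.2) hold for large classes of isotropic Lévy processes [CKS2, BGR2]. The paper [BGR2] includes global estimates in half-space-like and exterior $C^{1,1}$ sets. Certain $C^{1,\epsilon}$ sets are treated in [GKK].
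* **Factorization.** In fat sets, $p_D(t,x,y)\asymp\mathbb P_x(\tau_D>t)\mathbb P_y(\tau_D>t)p(t,x,y)$ [BGR1, CKS2, CKSV, CS1]. This does not identify the survival probability.
* **Minimal boundary regularity.** For $a=0$, Cho and Song [CS1] proved (1.2) in $C^{1,\mathrm{Dini}}$ sets. In [CS2] they showed that it can fail for every non-Dini modulus $\ell$. In general $C^{1,\ell}$ sets they determined the decay of harmonic functions up to factors $\exp(\pm C\int_{\delta_D(x)}^1\ell(r)\,dr/r)$. Grube and Ros-Oton [GR] obtained the decay $\delta_D^{\alpha/2}$ for general symmetric Lévy operators of order $\alpha$, under a condition stronger than Dini.

To my knowledge, no matching explicit bounds were known for the class of $C^{1,\ell}$ sets with a non-Dini modulus $\ell$, even when $a=0$.

### New results

Let $\kappa\in(0,1/2]$. We call $D$ *$\kappa$-fat up to scale $R$* if $D\cap B(x,r)$ contains a ball of radius $\kappa r$ for every $x\in\overline D$ and every finite $r\le R$.

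The *flatness* $\varepsilon_D(r)\in[0,1]$ is the least $\varepsilon$ with the following property. For each $\xi\in\partial D$ there is a unit vector $n=n(\xi,r)$ such that, for $y\in B(\xi,r)$,
$$(y-\xi)\cdot n>\varepsilon r\ \Rightarrow\ y\in D,\qquad (y-\xi)\cdot n<-\varepsilon r\ \Rightarrow\ y\notin D .$$
The function $r\varepsilon_D(r)$ is nondecreasing. For a $C^{1,\ell}$ set, $\varepsilon_D(r)\le C\ell(r)$ for small $r$. We do not assume that $\partial D$ is locally a graph.

Define
$$\Theta_D(x,r)=\frac{|B(x,r)\setminus D|}{|B(x,r)|},\qquad \Psi(x;r_1,r_2)=\exp\Big(-\int_{r_1}^{r_2}\Theta_D(x,r)\,d\log\Phi(r)\Big),$$
and set $\Psi(x,r)=\Psi(x;0,r)$ and $S(x,r)=\mathbb P_x(\tau_D>\Phi(r))$.

**Theorem 1.** *There is $C=C(d,\alpha,\beta,\kappa)$ such that, for every $a\ge0$, every open set $D$ that is $\kappa$-fat up to scale $R<\infty$, and every $x\in D$,*
$$\Big|\log\frac{S(x,R)}{\Psi(x,R)}\Big|\le C\Big(1+\int_{\delta_D(x)\wedge R}^R\varepsilon_D(r)^2\,\frac{dr}r\Big).$$

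**Theorem 2.** *Let $D$ be $\kappa$-fat up to scale $R\in(0,\infty]$, and suppose that*
$$\int_0^R\varepsilon_D(r)^2\,\frac{dr}{r}\le\Lambda<\infty.$$
*The following hold for all $a\ge0$ and $x,y\in D$, with constants depending only on $d,\alpha,\beta,\kappa,\Lambda$.*

*(i) For every finite $t\in(0,\Phi(R)]$,*
$$\begin{aligned}p_D(t,x,y)&\asymp\Psi(x,\Phi^{-1}(t))\,\Psi(y,\Phi^{-1}(t))\,p(t,x,y)\\ &\asymp\exp\Big(-\int_0^t\big[\mathbb P_x(X_u\notin D)+\mathbb P_y(X_u\notin D)\big]\frac{du}u\Big)\,p(t,x,y).\end{aligned}\tag{1.3}$$

*(ii) If $R=\operatorname{diam}D<\infty$ and $\lambda_1$ is the principal Dirichlet eigenvalue, then for $t\ge\Phi(R)$,*
$$p_D(t,x,y)\asymp e^{-\lambda_1t}R^{-d}\,\Psi(x,R)\Psi(y,R).$$

**Corollary 3.** *Under the hypotheses of Theorem 2, the estimate (1.2) holds for $t\le\Phi(R)$ if and only if*
$$\sup_{\xi\in\partial D}\ \sup_{0<r_1<r_2<R}\Big|\int_{r_1}^{r_2}\Big(\Theta_D(\xi,r)-\frac12\Big)\frac{dr}r\Big|<\infty.\tag{1.4}$$
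*In that case it holds uniformly in $a\in[0,\infty)$.*

Since $|\Theta_D(\xi,r)-\frac12|\le C\varepsilon_D(r)$, every $C^{1,\mathrm{Dini}}$ set satisfies these hypotheses and (1.4) for every finite $R$. So the results contain both parts of [CKS1, Theorem 1.1]. They also contain the $C^{1,\mathrm{Dini}}$ theorem of [CS1] for the killed isotropic stable process.

**Theorem 4 (optimality).** *Let $d\ge2$, and let $\ell$ be a concave modulus of continuity with $\int_0^1\ell(r)^2dr/r=\infty$. There is a domain above a $C^{1,\ell}$ graph in which (1.3) fails for $a=0$, $t=1$ and every $\alpha\in(0,2)$.*

**Examples.** Let $d\ge2$, $k\in\mathbb R$, $c_d=|S^{d-2}|/|S^{d-1}|$ and $D=\{y_d>h(|\tilde y|)\}$, where $y=(\tilde y,y_d)$ and $h$ is smooth on $(0,\infty)$.

1. Let $h(r)=kr/\log(1/r)$ near $0$ and $h=0$ near infinity. Then $\Theta_D(0,r)=\frac12+c_dk/\log(1/r)+O(\log^{-2}(1/r))$ as $r\to0$. Hence, for fixed $a$ and small $\delta$,
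$$\mathbb P_{\delta e_d}(\tau_D>1)\asymp\delta^{\alpha/2}\big(\log(1/\delta)\big)^{-\alpha c_dk}.$$
2. Let $h=0$ near $0$ and $h(r)=kr/\log r$ near infinity. Then, for fixed $x\in D$, fixed $a>0$ and large $t$,
$$\mathbb P_x(\tau_D>t)\asymp t^{-1/2}(\log t)^{-\beta c_dk}.$$

We do not treat anisotropic operators, or large times in exterior sets.

### Method and credit

The main new step is Proposition 4.1. It says that if $v$ is a positive *classical* harmonic function vanishing on a nearly flat boundary, then $\Delta^s(v^s)$ is *quadratically* small in the flatness.

For half-spaces, the exponential in (1.3) comes from the Sparre Andersen–Spitzer identity [Sp]. Asymptotic formulas for classical harmonic functions under square-integrability conditions go back to Warschawski [W]; see also Kozlov and Maz'ya [KM]. The exponent $2\Theta$ in Lemma 3.2 also appears in an inequality of Friedland and Hayman [FH]. Lemma 3.1 is a standard improvement-of-flatness argument; compare [LXZ]. Multiplying a barrier by a slowly varying exponential is a device also used in [CS2].

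## 2. Probabilistic preliminaries

Constants never depend on $a$. The process $\lambda^{-1}X_{\lambda^\alpha t}$ belongs to our family, with parameter $a\lambda^{(\alpha-\beta)/\beta}$. All our statements are invariant under this scaling.

The jump kernel satisfies $J(x,y)\asymp|x-y|^{-d}\Phi(|x-y|)^{-1}$. We use the Lévy system formula freely. We also use Dynkin's formula on bounded open sets $U$, for bounded Borel functions that are $C^2$ near $\overline U$. Applied to a smooth cutoff, it gives, for $x\in U$ and $T\le\infty$,
$$\mathbb P_x(\tau_U\le T,\ |X_{\tau_U}-x|\ge r)\le C\,\mathbb E_x[\tau_U\wedge T]/\Phi(r).\tag{2.1}$$

We need the following known consequence of (1.1); see [CKSV, Theorem 2.15], restated in [CS1, §2.2]. For each $c\in(0,1]$ there is $C$ such that, for every open $U$ and every $t>0$,
$$p_U(t,x,y)\ge C^{-1}p(t,x,y)\quad\text{if }\delta_U(x)\wedge\delta_U(y)\ge c\,\Phi^{-1}(t).\tag{2.2}$$
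Scaling reduces (2.2) to $a\in\{0,1\}$, so it is uniform in $a$. Integrating it shows that $\mathbb P_x(\tau_{B(x,cr)}>N\Phi(r))$ is bounded below for fixed $c$ and $N$.

The next lemma follows [BGR1, CKS2]. We include the proof because we need constants independent of the scale.

**Lemma 2.1.** *Let $D$ be $\kappa$-fat up to scale $r$. Fix $N\ge1$ and $c\in(0,\kappa/4]$. For each $x\in D$ there is a ball $B_x\subset B(x,r)$, on which $\delta_D\ge\kappa r/4$, such that for $N^{-1}\le t/\Phi(r)\le N$,*
$$\mathbb P_x(\tau_D>t)\asymp\frac{\mathbb E_x\tau_{D\cap B(x,cr)}}{\Phi(r)}\asymp\mathbb P_x(\tau_D>t,\ X_t\in B_x),\tag{2.3}$$
$$p_D(t,x,y)\asymp S(x,r)S(y,r)\,p(t,x,y)\qquad(y\in D).\tag{2.4}$$
*The constants depend only on $d,\alpha,\beta,\kappa,c,N$.*

*Proof.* Choose $z$ with $B(z,\kappa r/2)\subset D\cap B(x,r)$ and $|z-x|\ge\kappa r/2$. Put $B_x=B(z,\kappa r/4)$ and $U=D\cap B(x,cr)$. Markov's inequality and (2.1) give
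$$\mathbb P_x(\tau_D>t)\le C\,\mathbb E_x[\tau_U\wedge t]/\Phi(r).$$
The Lévy system gives
$$\mathbb P_x\big(\tau_U\le T,\ X_{\tau_U}\in B(z,\kappa r/8)\big)\ge C^{-1}\mathbb E_x[\tau_U\wedge T]/\Phi(r).$$
After such a jump, the process stays in $B_x$ for time $N\Phi(r)$ with probability bounded below. Taking $T=\infty$ and $T=t$ proves (2.3).

We next show that $p_D(t,x,y)\le CS(x,r)p(t,x,y)$. If $|x-y|\le4r$, this follows from $p_D(t,x,y)\le\mathbb P_x(\tau_D>t/2)\sup p(t/2,\cdot,\cdot)$. Otherwise write
$$p_D(t,x,y)=\mathbb E_x[p_D(t-\tau_U,X_{\tau_U},y);\ \tau_U<t].$$
By (1.1) and (2.1), the event $|X_{\tau_U}-y|\ge|x-y|/2$ contributes at most $CtJ(x,y)\mathbb E_x\tau_U/\Phi(r)$. By the Lévy system and $\int p_D(u,w,y)\,dw\le1$, its complement contributes at most $CJ(x,y)\mathbb E_x\tau_U$. This proves the claim. Symmetry and the semigroup property now give the upper bound in (2.4).

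For the lower bound, split $t$ into three equal parts and restrict the intermediate points to $B_x$ and $B_y$. Apply (2.2) to the middle factor and (2.3) to the other two. ∎

**Lemma 2.2.** *For every open $D$, $x\in D$ and $t>0$,*
$$\Big|\int_0^t\mathbb P_x(X_u\notin D)\frac{du}u+\log\Psi(x,\Phi^{-1}(t))\Big|\le C(d,\alpha,\beta).$$

*Proof.* Write $X_u=x+Y_u+aY'_u$, with $Y$ and $Y'$ independent isotropic stable processes of indices $\alpha$ and $\beta$. Stable densities have integrable gradients. So the total variation distance between $X_u$ and $x+Y_u$ is at most
$$C\,\mathbb E[1\wedge a u^{-1/\alpha}|Y'_u|]\le C(au^{1/\beta-1/\alpha})^{\beta/2}.$$
This has bounded integral against $du/u$ on $(0,\Phi(r_a))$. In the same way, on $(\Phi(r_a),\infty)$ we may replace $X_u$ by $x+aY'_u$.

The density of $Y_1$ is radially decreasing. Hence $Y_1$ has the law of $ZV$, where $V$ is uniform in the unit ball and $Z>0$ is independent of $V$. Moreover $\mathbb E|\log Z|\le\mathbb E|\log|Y_1||+\mathbb E|\log|V||<\infty$. We have
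$$\mathbb P(x+Y_u\notin D)=\mathbb E\,\Theta_D(x,u^{1/\alpha}Z).$$
Since $0\le\Theta_D\le1$, replacing $Z$ by $1$ changes the integral against $du/u$ over any interval by at most $2\alpha\mathbb E|\log Z|$. The same argument applies to $aY'$. Now substitute $u=\Phi(r)$. ∎

We will often use the elementary bound
$$|\Theta_D(x,r)-\Theta_D(y,r)|\le d|x-y|/r.\tag{2.5}$$

## 3. Classical harmonic functions near a flat boundary

Until the proof of Theorem 1 we assume $d\ge2$. Fix
$$\gamma=\tfrac1{10}\min\{\beta/2,\ \alpha-\beta\}.$$
Write $e=e_d$, $B_r=B(0,r)$ and $B^0=B_{1/50}$.

**Setting for Sections 3 and 4.** Let $0<\eta\le\gamma/4$. Let $\omega:(0,\infty)\to(0,\varepsilon_1]$ be smooth, with $|r\omega'|\le\eta\omega$. Let $\Omega$ be an open set with smooth boundary such that
$$0\in\partial\Omega,\qquad\varepsilon_\Omega(r)\le\omega(r)\quad(0<r\le1).$$
Write $\delta=\delta_\Omega$. The number $\varepsilon_1$ is sufficiently small. Constants depend only on $d,\alpha,\beta$. In particular, they do not depend on $\eta$, on $\varepsilon_1$, or on the smoothness of $\partial\Omega$.

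We record two geometric facts. First, if $\xi\in\partial\Omega$ and $r'\le r\le1$, then
$$|n(\xi,r)-n(\xi,r')|\le C\big(\omega(r)r/r'+\omega(r')\big).\tag{3.1}$$
To see this, call the two vectors $n,n'$ and test both flatness conditions at $\xi+\frac{r'}2\frac{n'-n}{|n'-n|}$.

Second, for $\xi\in\partial\Omega$, $r\le1/2$ and $h>0$,
$$|\{y\in B(\xi,r):\operatorname{dist}(y,\partial\Omega)\le h\}|\le C(h/r)^{1/2}r^d.\tag{3.2}$$
Indeed, fix a small $\theta=\theta(d)$ and let $\varepsilon_1\le\theta$. The part of $\partial\Omega$ in a ball of radius $\rho\le1$ centered on $\partial\Omega$ lies in a slab of width $2\theta\rho$. It is therefore covered by $C\theta^{1-d}\le\theta^{1/2-d}$ balls of radius $\theta\rho$ centered on $\partial\Omega$. Iteration gives (3.2).

Let $n_0=n(0,1)$. Let $v$ be the harmonic function in $\Omega\cap B_1$ with boundary values $(y\cdot n_0-\omega(1))_+$, extended by zero to $B_1\setminus\Omega$. It vanishes on $\partial\Omega\cap B_1$ and is smooth up to that set from inside $\Omega$. The maximum principle gives
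$$0\le v\le1,\qquad|v(y)-y\cdot n_0|\le\omega(1)\quad\text{in }\Omega\cap B_1.\tag{3.3}$$

**Lemma 3.1.** *For $\xi\in\partial\Omega\cap B_{1/2}$ and $r\le1/2$ there are nonzero vectors $\nu=\nu(\xi,r)$ with the following properties.*

*(a) On $\Omega\cap B(\xi,r)$ we have $|v(y)-\nu\cdot(y-\xi)|\le C\omega(r)|\nu|r$. On $B(\xi,r)\setminus\Omega$ we have $\nu\cdot(y-\xi)\le C\omega(r)|\nu|r$.*

*(b) For $r\le r'\le1/2$ we have $|\nu(\xi,r')-\nu|\le C\omega(r)|\nu|(r'/r)^{\gamma/2}$.*

*(c) If $|\xi|,r\le1/25$ and $y\in\Omega\cap B^0$, then*
$$|\nabla v(y)-\nu|\le C\omega(r)|\nu|\Big(\frac{(r+|y-\xi|)^2}{r\,\delta(y)}\Big)^{\gamma}.$$

*Proof.* Put $r_k=\theta^k/2$. For suitable dimensional constants $\theta\le1/8$ and $K$, we find $a_k>0$ such that
$$|v(y)-a_kn(\xi,r_k)\cdot(y-\xi)|\le K\omega(r_k)a_kr_k\quad\text{on }\Omega\cap B(\xi,r_k).\tag{3.4}$$
For $k=0$ take $a_0=1$. Use (3.3) and the bound $|n(\xi,1/2)-n_0|\le C\omega(1)$, which is proved like (3.1).

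Assume (3.4), and put $\varepsilon=\omega(r_k)\le\theta$. Normalize so that $\xi=0$, $r_k=a_k=1$ and $n(\xi,r_k)=e$. The function $w=v-y_d$ is harmonic in $\Omega\cap B_1$. It satisfies $|w|\le K\varepsilon$ there, and $|w|\le\varepsilon$ on $\partial\Omega\cap B_1$.

Compare $w$ with the harmonic measure of the spherical part of the boundary of $B_1\cap\{y_d>-2\varepsilon\}$. This gives
$$|w|\le\varepsilon+CK\varepsilon^2\quad\text{on }\Omega\cap B_{3/4}\cap\{y_d\le2\varepsilon\}.$$
On the half-ball $B(2\varepsilon e,1/2)\cap\{y_d>2\varepsilon\}\subset\Omega$, let $h$ be the bounded harmonic function equal to $w$ on the spherical part and to $0$ on the flat part. Then $|w-h|\le\varepsilon+CK\varepsilon^2$. By odd reflection, there is $b$ with $|b|\le CK\varepsilon$ and
$$|h-b(y_d-2\varepsilon)|\le CK\varepsilon|y-2\varepsilon e|^2.$$
Combine these bounds with (3.1). If $|b|\le1/2$, we obtain on $\Omega\cap B_\theta$
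$$|v-(1+b)\,n(\xi,r_{k+1})\cdot y|\le C_1(\varepsilon+K\varepsilon^2+K\varepsilon\theta^2),\qquad C_1=C_1(d).$$
Choose $\theta$ small, then $K$ large, then $\varepsilon_1$ small. Then $|b|\le1/2$ and the right side is at most $K\varepsilon\theta^{3/2}/2$. Since $\omega(r_{k+1})\ge\theta^{1/2}\varepsilon$, this proves (3.4) with $a_{k+1}=(1+b)a_k$. Setting $\nu(\xi,r)=a_kn(\xi,r_k)$ for $r_{k+1}<r\le r_k$ gives (a).

Call two of our balls *neighbors* if one contains the other and their radii differ by a factor at most $3$. Their intersection with $\Omega$ contains a ball of comparable radius. By (a), their vectors $\nu$ therefore have relative difference at most $C\omega(r)$, where $r$ is either radius.

Let $Q\ge1$. Consider a chain of $j\le C(1+\log Q)$ neighbors that starts at $B(\xi,r)$ and has all radii in $[r/(CQ),CQr]$. Along it, $\nu$ changes by at most
$$Cj\,\omega(r)Q^\eta(1+C\varepsilon_1)^j|\nu|\le C\omega(r)Q^{\gamma/2}|\nu|.$$
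This proves (b).

For (c), let $\xi_y$ be a boundary point nearest to $y$. Put $l=r+|y-\xi|\le1/10$ and $Q=l^2/(r\delta(y))$. Use a chain passing through
$$B(\xi,r),\quad B(\xi,3l),\quad B(\xi_y,l),\quad B(\xi_y,2\delta(y)).$$
Finally, apply (a) in the last ball and the interior gradient estimate in $B(y,\delta(y))$. ∎

Let $x\in\Omega\cap B^0$ have nearest boundary point $\xi$. Put $\nu=\nu(\xi,2\delta(x))$ and $\varepsilon=\omega(\delta(x))$. Part (a) and interior estimates give
$$\nabla v(x)=\nu+O(\varepsilon|\nu|),\qquad v(x)=\nu\cdot(x-\xi)+O(\varepsilon|\nu|\delta(x))=|\nu|\delta(x)(1+O(\varepsilon)).\tag{3.5}$$
For the lower bound in the last equality, use (a) and $v\ge0$ at points of $B(x,\delta(x))$ approaching $x-\delta(x)\nu/|\nu|$.

**Lemma 3.2.** *If $y\in\Omega$ and $\delta(y)=|y|<1/100$, then*
$$\log v(y)=-2\int_{|y|}^1\Theta_\Omega(0,r)\frac{dr}r+O\Big(1+\int_{|y|}^1\omega(r)^2\frac{dr}r\Big).$$

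*Proof.* For $r\le1/50$, let $m(r)=(\int_{S^{d-1}}v(r\theta)^2d\theta)^{1/2}$. Then $m(r)\asymp r|\nu(0,r)|$. Hence $m(1/50)\asymp1$ and $m(2|y|)\asymp v(y)$. The logarithmic derivative of $m$ is Almgren's frequency:
$$\frac{rm'(r)}{m(r)}=\frac{r\int_{B_r}|\nabla v|^2}{\int_{\partial B_r}v^2}.$$
It suffices to show that this equals $2\Theta_\Omega(0,r)+O(\varepsilon^2)$, where $\varepsilon=\omega(r)$.

Normalize so that $B_r$ is the unit ball $B$ and $\nu(0,r)=e$. Lemma 3.1(c), (3.2) and the divergence theorem give
$$\int_B|\nabla v|^2-2\int_{\partial B}vy_d+|\Omega\cap B|=\int_{\Omega\cap B}|\nabla v-e|^2=O(\varepsilon^2).$$
By Lemma 3.1(a), $v^2-2vy_d+(y_d)_+^2=O(\varepsilon^2)$ pointwise. Since $\int_{\partial B}(y_d)_+^2=|B|/2$, we get
$$\int_{\partial B}v^2-2\int_{\partial B}vy_d+|B|/2=O(\varepsilon^2).$$
Subtracting,
$$\int_B|\nabla v|^2-\int_{\partial B}v^2=|B|\big(\Theta_\Omega(0,r)-\tfrac12\big)+O(\varepsilon^2).$$
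Divide by $\int_{\partial B}v^2=|B|/2+O(\varepsilon)$, and use $\Theta_\Omega(0,r)-\frac12=O(\varepsilon)$. ∎

## 4. The quadratic estimate and the barriers

Let $s\in\{\alpha/2,\beta/2\}$, so that $\gamma\le s/10$. Let $H=v^s$ on $B^0$ and $H=0$ elsewhere.

**Normalized coordinates.** Fix $x\in\Omega$ with $|x|\le\varepsilon_1$. Put
$$\varepsilon=\omega(\delta(x)),\qquad l=v(x)/|\nabla v(x)|=\delta(x)(1+O(\varepsilon)),\qquad L=1/(100\,l).$$
Apply a rigid motion and a dilation by $1/l$, and divide $v$ by $v(x)$, so that
$$x=e,\qquad v(e)=1,\qquad\nabla v(e)=e.$$
We keep the names $\Omega,B^0,\delta,v,H$ for the transformed objects, and write $\rho=|y-e|$. Then $\{\rho\le L\}\subset B^0\subset\{\rho\le3L\}$.

Lemma 3.1(a),(b), applied at a boundary point nearest to $x$, and (3.5) give, for $y\in B^0$,
$$|v-y_d|\le C\varepsilon(1+\rho)^{1+\gamma}\ \text{ if }y\in\Omega,\qquad y_d\le C\varepsilon(1+\rho)^{1+\gamma}\ \text{ if }y\notin\Omega.\tag{4.1}$$
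Lemma 3.1(c) and interior estimates give
$$|\nabla v-e|\le C\varepsilon(1+\rho)^{2\gamma}\delta^{-\gamma}\ \text{ on }\Omega\cap B^0,\qquad|\nabla^2v|\le C\varepsilon\ \text{ on }\{\rho\le\tfrac12\}.\tag{4.2}$$
By (3.2), it follows that
$$\int_{\Omega\cap\{\rho\le r\}}|\nabla v-e|^2\le C\varepsilon^2r^{d+2\gamma}\qquad(1\le r\le L).\tag{4.3}$$

**Proposition 4.1.** *In these coordinates, $|\Delta^sH(e)|\le C(\varepsilon^2+L^{-s/2})$.*

*Proof.* Put $m=d+2s$ and $v_0=(y_d)_+$. Since $\Delta^s(v_0^s)(e)=0$,
$$\Delta^sH(e)=c_{d,s}\int(H-v_0^s)\rho^{-m}dy.\tag{4.4}$$
The integral converges absolutely by (4.2).

*Step 1: an auxiliary function.* We construct $A\in C^\infty(\mathbb R^d\setminus\{e\})$ such that
$$s(s+1)A+2(s+1)y_d\,\partial_dA+y_d^2\Delta A=s\rho^{-m}\qquad(y_d\ge0),\tag{4.5}$$
$$|(s+1)A-\rho^{-m}|\le C|y_d|\rho^{-m-2}\qquad(y_d<0),\tag{4.6}$$
$$|\nabla^kA|\le C\rho^{2-m-k}(1+\rho)^{-2}\qquad(k=0,1,2).\tag{4.7}$$
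For $q\ge0$, set
$$g(q)=s(1+4q)^{-d/2}\int_0^1u^{s-1}(1+4qu)^{d/2-1}du,\qquad f(q)=\int_0^1u^sg(qu)\,du.$$
Then $f(0)=1/(s+1)$, and
$$(s+1)f+qf'=g,\qquad q(1+4q)g'+(s+2mq)g=s.$$
The second equation is checked with the integrating factor $q^s(1+4q)^{d/2}$. Using $d\ge2$ and $u(1+4q)\le1+4qu\le1+4q$, we get
$$|g^{(k)}(q)|+|f^{(k)}(q)|\le C(1+q)^{-1-k}\qquad(k\le2).$$

Extend $f$ smoothly to $\mathbb R$ and define
$$A(y)=\rho^{-m}f(q),\qquad q=y_d/\rho^2\ge-1/4.$$
Then (4.6) and (4.7) hold. Direct differentiation gives, for $y_d>0$ and real $j$,
$$\Delta(y_d^{j+1}\rho^{-d-2j})=(j+1)\,y_d^{j-1}\rho^{-d-2j}\,\big(j+2(d+2j)q\big).$$
Taking $j=s,s+1,s+2$ proves the following identity for quadratic polynomials $f$, with $g=(s+1)f+qf'$:
$$\Delta\big(y_d^{s+1}\rho^{-m}f(q)\big)=y_d^{s-1}\rho^{-m}\big[q(1+4q)g'+(s+2mq)g\big].$$
Both sides depend only on $f,f',f''$ at $q$, so the identity holds for every $C^2$ function $f$. For our $f$ it is (4.5).

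*Step 2: a divergence identity.* For $z\ge0$, define
$$\Gamma(y,z)=(s+1)z^sA+2z^{s+1}\partial_dA+\frac{z^{s+2}}{s+2}\Delta A.$$
For $w\in\{v,v_0\}$, define the vector field
$$Z[w]=w^{s+1}A\,(\nabla w-2e)-\frac{w^{s+2}}{s+2}\nabla A.$$
It is locally Lipschitz away from $e$. Since $w$ is harmonic where it is positive,
$$\operatorname{div}Z[w]=(s+1)w^sA|\nabla w-e|^2-\Gamma(y,w).$$
For $w=v_0$, the first term on the right vanishes.

Take a smooth cutoff $0\le\chi\le1$, equal to $1$ for $\rho\le L/2$ and to $0$ for $\rho\ge L$, with $|\nabla\chi|\le C/L$. Near $e$ we have $Z[v]-Z[v_0]=O(\rho^{3-m})$. Its flux through a small sphere around $e$ is $O(\rho^{2-2s})$, which tends to zero. Therefore
$$\int\chi\,[\Gamma(y,v)-\Gamma(y,v_0)]=(s+1)\int\chi v^sA|\nabla v-e|^2+\int\nabla\chi\cdot(Z[v]-Z[v_0]).$$

We estimate the right side using (4.1)–(4.3) and (4.7). In the first integral, $\{\rho\le1/2\}$ contributes $O(\varepsilon^2)$. A dyadic shell $\rho\asymp r\ge1/2$ contributes $O(\varepsilon^2r^{3\gamma-s})$, and these contributions are summable. On $\{L/2\le\rho\le L\}$ we have $v\le CL^{1+\gamma}$, and the mean of $|\nabla v|$ is at most $CL^\gamma$. So the second integral is $O(L^{3\gamma-s})$. Thus
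$$\Big|\int\chi\,[\Gamma(y,v)-\Gamma(y,v_0)]\Big|\le C(\varepsilon^2+L^{-s/2}).\tag{4.8}$$

*Step 3: the remainder is quadratic.* Put $T(y,z)=\Gamma(y,z)-z^s\rho^{-m}$. Then
$$\partial_zT=z^{s-1}\big[s((s+1)A-\rho^{-m})+2(s+1)z\,\partial_dA+z^2\Delta A\big].$$
For $y_d\ge0$, (4.5) turns this into
$$\partial_zT=z^{s-1}(z-y_d)\big[2(s+1)\partial_dA+(z+y_d)\Delta A\big].\tag{4.9}$$
On $\{\rho\le1/2\}$ we have $|v-y_d|\le C\varepsilon\rho^2$. Hence $|T(y,v)-T(y,v_0)|\le C\varepsilon^2\rho^{4-m}$ there, and this has integral $O(\varepsilon^2)$.

Now let $1/2\le\rho\le L$, $y_d\ne0$ and $v(y)\ne v_0(y)$. Every $z$ between $v_0(y)$ and $v(y)$ satisfies
$$|z-y_d|\le|v-y_d|\le C\varepsilon\rho^{1+\gamma},$$
by (4.1). If $y_d>0$, use (4.9). If $y_d<0$, use (4.6) and $|z-y_d|=z+|y_d|$. In both cases,
$$|\partial_zT|\le Cz^{s-1}|z-y_d|\,\rho^{\gamma-m-1}.$$
For either sign of $y_d$, we also have $|v^s-v_0^s|\le|v-y_d|\,|y_d|^{s-1}$. Integrating in $z$ gives
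$$|T(y,v)-T(y,v_0)|\le C\varepsilon^2\rho^{1+3\gamma-m}|y_d|^{s-1}.$$
The integral of this over a shell $\rho\asymp r$ is $O(\varepsilon^2r^{3\gamma-s})$. Hence
$$\int\chi\,|T(y,v)-T(y,v_0)|\le C\varepsilon^2.$$

Finally, (4.1) gives $\int(1-\chi)(H+v_0^s)\rho^{-m}\le CL^{-s/2}$. Combine the last two bounds with (4.4) and (4.8). ∎

Return to the original coordinates. On $\Omega$, define the smooth function
$$\delta_*(y)=c\Big(\int_{\Omega^c}|y-z|^{-d-1}dz\Big)^{-1},$$
where $c$ is chosen so that $\delta_*=\delta$ for a half-space. It scales like a distance. By flatness, $\delta_*\asymp\delta$ and $|\nabla^k\delta_*|\le C\delta^{1-k}$ for $k\le2$ on $\Omega\cap B^0$, with dimensional constants. For a smooth function $\lambda$ on $(0,\infty)$, let
$$W_\lambda=H\exp\Big(\int_1^{\delta_*}\lambda(r)\frac{dr}r\Big)\ \text{ on }\Omega\cap B^0,\qquad W_\lambda=0\ \text{ elsewhere}.$$

**Proposition 4.2.** *One can choose $\eta,\lambda_0\in(0,\gamma/4]$, $M\ge1$ and $\varepsilon_1>0$, depending only on $d,\alpha,\beta$ and satisfying $M\varepsilon_1^2\le\lambda_0$, so that the following holds. Suppose that*
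$$M\omega^2\le|\lambda|\le\lambda_0,\qquad|r\lambda'|\le2\eta|\lambda|.$$
*Let $\{2s,2s'\}=\{\alpha,\beta\}$, let $b\ge0$, and let $x\in\Omega$ satisfy $|x|^\eta\le\omega(1)$. Assume that*
$$b\le1\ \text{ if }s'<s,\qquad b\,\delta(x)^{2s-2s'}\le\omega(\delta(x))^2\ \text{ if }s'>s.$$
*Then $W_\lambda$ is bounded, and $(\Delta^s+b\Delta^{s'})W_\lambda(x)$ has the sign of $\lambda$.*

*Proof.* We have $|x|\le\varepsilon_1$ and $\varepsilon=\omega(\delta(x))\ge\omega(1)\delta(x)^\eta\ge\delta(x)^{2\eta}$. Hence
$$L^{-\gamma}\le C\varepsilon^2.\tag{4.10}$$
Put $\lambda_x=\lambda(\delta_*(x))$ and $u(y)=\log(\delta_*(y)/\delta_*(x))$. In normalized coordinates, $W_\lambda/W_\lambda(x)$ becomes
$$W=H+\lambda_xH\,G(u),\qquad G(u)=\frac1{\lambda_x}\Big[\exp\Big(\int_0^u\tilde\lambda(w)\,dw\Big)-1\Big].$$
Here $\tilde\lambda(w)=\lambda(\delta_*(x)\exp w)$, with $\delta_*(x)$ in the original units. Thus $\tilde\lambda(0)=\lambda_x$ and $|\tilde\lambda'|\le2\eta|\tilde\lambda|$. It follows that
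$$|G(u)|\le|u|\exp\big((2\eta+\lambda_0)|u|\big)\le C\exp(\gamma|u|)\le C(\delta^\gamma+\delta^{-\gamma}).$$
By (3.5) and (4.2), $v\le C\delta|\nabla v|\le C(1+\rho)^{2\gamma}\delta^{1-\gamma}$. Since $\delta\le C(1+\rho)$, we obtain
$$H|G(u)|+W\le C(1+\rho)^{s+2\gamma}.\tag{4.11}$$
In particular $W$ is bounded. Its $C^2$ norm on $\{\rho\le1/2\}$ is at most $C$.

We claim that there is $c_0=c_0(d,s)>0$ such that
$$\Delta^s(HG(u))(e)\ge c_0\tag{4.12}$$
whenever $\eta,\lambda_0,\varepsilon_1$ are small enough, whatever the value of $M$.

To prove this, take any sequence of configurations in which these three parameters tend to zero. Then $L\to\infty$. By (4.1), $H\to(y_d)_+^s$ pointwise. Also, each compact subset of $\{y_d>0\}$ eventually lies in $\Omega$, and each compact subset of $\{y_d<0\}$ eventually lies in $\Omega^c$. Hence $\delta_*\to y_d$ in $C^2_{\rm loc}(\{y_d>0\})$. Moreover $G$ tends to the identity in $C^2_{\rm loc}(\mathbb R)$, and $v\to y_d$ in $C^2(\{\rho\le1/2\})$.

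By (4.11) and dominated convergence, the left side of (4.12) tends to $\Delta^s((y_d)_+^s\log y_d)(e)$. Up to a positive factor, this limit equals
$$\mathrm{p.v.}\!\int_0^\infty\frac{z^s\log z}{|z-1|^{1+2s}}dz=\int_1^\infty\frac{(z^s-z^{s-1})\log z}{(z-1)^{1+2s}}dz>0.$$
This proves (4.12). Fix $\eta$ and $\lambda_0$ accordingly.

In normalized coordinates, the operator is a positive multiple of $\Delta^s+bl^{2s-2s'}\Delta^{s'}$. By (4.11),
$$|\Delta^{s'}W(e)|\le C+C\int_1^{3L}\rho^{s+2\gamma-2s'-1}d\rho.$$
If $s'>s$, this is bounded, and $bl^{2s-2s'}\le C\varepsilon^2$. If $s'<s$, it is at most $CL^{\alpha-\beta-2\gamma}$, and $bl^{2s-2s'}\le CL^{\beta-\alpha}$. By (4.10), the second operator contributes $O(\varepsilon^2)$ in both cases. Proposition 4.1 and (4.10) now give
$$(\Delta^s+bl^{2s-2s'}\Delta^{s'})W(e)=\lambda_x\Delta^s(HG(u))(e)+O(\varepsilon^2).$$
Since $|\lambda_x|\ge M\varepsilon^2/C$, the conclusion follows from (4.12) when $M$ is large. Finally, decrease $\varepsilon_1$ so that $M\varepsilon_1^2\le\lambda_0$. ∎

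From now on, $\eta,\lambda_0,M,\varepsilon_1$ are fixed.

## 5. Proofs of Theorems 1 and 2 and Corollary 3

We first smooth $D$ below a given scale.

**Lemma 5.1.** *If $\varepsilon_D(4h)$ is smaller than a dimensional constant, there is an open set $\Omega\supset D$ with smooth boundary such that*
$$\delta_\Omega\ge h/4\ \text{ on }D,\qquad\delta_\Omega\le\delta_D+2h\ \text{ on }\mathbb R^d,\qquad\varepsilon_\Omega(r)\le C(d)\,\varepsilon_D(4(r\vee h))\ \text{ for all }r>0.$$

*Proof.* Take $h=1$. Let $\varphi$ be a smooth radial probability density that is positive exactly on $B_1$. Put
$$k(z)=\int_{\{y_d<z\}}\varphi,\qquad F=\mathbf 1_D*\varphi,\qquad\Omega=\{F>k(-1/2)\}.$$
Let $\xi\in\partial D$, $r\ge1$, $n=n(\xi,4r)$ and $\epsilon=4r\,\varepsilon_D(4r)$. On $B(\xi,3r)$,
$$k((y-\xi)\cdot n-\epsilon)\le F(y)\le k((y-\xi)\cdot n+\epsilon).$$
So within this ball,
$$\{(y-\xi)\cdot n>-\tfrac12+\epsilon\}\subset\Omega\subset\{(y-\xi)\cdot n>-\tfrac12-\epsilon\}.\tag{5.1}$$
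Every point of $\partial\Omega$, and every point of $\Omega\setminus D$, is within distance $1$ of $\partial D$. Thus (5.1) gives $\varepsilon_\Omega(r)\le8\varepsilon_D(4r)$ for $r\ge1$. With $r=1$, it shows that $\Omega$ contains the $\frac14$-neighborhood of $D$ and that $\xi-n\notin\Omega$. The two distance bounds follow.

For $r=1$ we also have
$$\|F-k((\cdot-\xi)\cdot n)\|_{C^2(B(\xi,3))}\le C\varepsilon_D(4).$$
Let $\zeta\in\partial\Omega\cap B(\xi,1)$. Since $k'>0$ on $(-1,1)$, the function $F_1=k^{-1}\circ F$ is smooth on $B(\zeta,1/4)$, and there
$$|\nabla F_1-n|+|\nabla^2F_1|\le C\varepsilon_D(4).$$
This proves smoothness of $\partial\Omega$ and the flatness bound for $r\le1/4$. For $1/4\le r\le1$, use the monotonicity of $r\varepsilon_\Omega(r)$. ∎

**Proposition 5.2.** *There are $\varepsilon_0=\varepsilon_0(d,\alpha,\beta)\in(0,1)$ and $N=N(d)\ge1$ with the following property. Let $\sigma>0$ be smooth on $(0,\infty)$, with*
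$$|r\sigma'|\le\eta\sigma,\qquad\sigma(r)\ge4\min(r/r_a,\ r_a/r)^\eta.\tag{5.2}$$
*Let $0<r_1<r_2$, and let $D$ be $\kappa$-fat up to scale $r_2$. Suppose that*
$$\varepsilon_D\le\sigma\text{ on }[r_1,4r_2],\qquad\sigma\le\varepsilon_0\text{ on }[r_1,r_2],\qquad\sigma(r_2)\ge\varepsilon_0/2.$$
*Put $I=1+\int_{r_1}^{r_2}\sigma^2dr/r$. Then, with $C=C(d,\alpha,\beta,\kappa)$,*
$$S(y,r_2)\le e^{CI}\Psi(y;r_1,r_2)\quad\text{for all }y\in D,\tag{5.3}$$
$$S(y,r_2)\ge e^{-CI}\Psi(y;r_1,r_2)\quad\text{if }\delta_D(y)\ge Nr_1.\tag{5.4}$$

*Proof.* Scale so that $r_2=1$. By (5.2), one of two cases holds.

* If $r_a>4$, put $2s=\alpha$, $2s'=\beta$ and $b=a^\beta\le1$.
* If $r_a<r_1/4$, put $2s=\beta$, $2s'=\alpha$ and $b=r_a^{\alpha-\beta}$.

In both cases the generator is a positive multiple of $\mathcal L=\Delta^s+b\Delta^{s'}$, and $d\log\Phi=2s\,dr/r$ on $[r_1,1]$.

Take $\Omega$ from Lemma 5.1 with $h=r_1$, write $\delta=\delta_\Omega$, and set
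$$\omega(r)=C_0\,\sigma\Big(r_1+\frac r{1+r}\Big).$$
Then $|r\omega'|\le\eta\omega$. For $r\le1$, $\omega(r)$ is within a factor $2$ of $C_0\sigma(r\vee r_1)$. Choose $C_0=C_0(d)\ge4$ so that $\varepsilon_\Omega\le\omega$ on $(0,1]$. Choose $\varepsilon_0$ so small that Lemma 5.1 applies and $\omega\le\varepsilon_1$. Put
$$r_0=\min\{(\varepsilon_0/2)^{1/\eta},\ \kappa/8,\ 10^{-3}\}.$$

If $\delta(y)\ge r_0/4$, then $\delta_D(y)\vee r_1\ge r_0/12$. Hence $\Psi(y;r_1,1)\asymp1$. In this case (5.3) is trivial, and (5.4) follows from (2.2).

Otherwise, put the origin at a point of $\partial\Omega$ nearest to $y$, so that $r_1/4\le|y|=\delta(y)<r_0/4$. We are in the setting of Sections 3 and 4. Let $W_+,W_-,W_0$ be the functions $W_\lambda$ for $\lambda=M\omega^2,\,-M\omega^2,\,-\lambda_0$, respectively.

We have $r_0^\eta\le\omega(1)$. In the second case above, we also have, for $r_1/4\le\delta\le1$,
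$$b\delta^{2s-2s'}=(r_a/\delta)^{\alpha-\beta}\le\sigma(\delta)^2\le\omega(\delta)^2.$$
So Proposition 4.2 gives
$$\mathcal LW_+\ge0,\quad\mathcal LW_-\le0,\quad\mathcal LW_0\le0\qquad\text{on }B_{r_0}\cap\{\delta\ge r_1/4\}.\tag{5.5}$$

Next we show that
$$W_\pm(y)=e^{O(I)}\Psi(y;r_1,1).\tag{5.6}$$
Since $\Omega\setminus D\subset\{0<\delta\le2r_1\}$, (2.5) and (3.2) give
$$|\Theta_D(y,r)-\Theta_\Omega(0,r)|\le d|y|/r+C(r_1/r)^{1/2}\qquad(r\le1/2).$$
Lemma 3.2 therefore yields
$$\log W_\pm(y)=-2s\int_{|y|}^1\Theta_D(y,r)\frac{dr}r+O(I).$$
Changing the lower limit to $r_1$ costs $O(1)$, because $\Theta_D(y,r)=0$ for $r\le\delta_D(y)$ and $r_1/4\le|y|\le3(\delta_D(y)\vee r_1)$. This proves (5.6).

*Upper bound.* The set $U=D\cap B_{r_0}$ has compact closure in $\Omega\cap B^0$, and it contains $D\cap B(y,r_0/2)$. By (3.3), $W_-\ge c$ on the ball $B^*=B(n_0/100,10^{-3})$, which is disjoint from $\overline U$. Dynkin's formula, (5.5), the Lévy system and (2.3) give
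$$W_-(y)\ge c\,\mathbb P_y(X_{\tau_U}\in B^*)\ge c'\,\mathbb E_y\tau_U/\Phi(1)\ge c''S(y,1).$$
With (5.6), this proves (5.3).

*Lower bound.* Choose $N_0=N_0(d)$ so that, on $\Omega\cap B^0$, $\delta_*\ge N_0r_1$ implies $\delta\ge3r_1$. Such points belong to $D$. Choose $N=N(d)$ so that $\delta_D(y)\ge Nr_1$ implies $\delta_*(y)\ge2N_0r_1$. For a suitable number $c_*>0$, the function $f=W_+-c_*W_0$ satisfies
$$f=W_+\Big[1-\exp\Big(-\int_{N_0r_1}^{\delta_*}(M\omega^2+\lambda_0)\frac{dr}r\Big)\Big]\quad\text{on }\Omega\cap B^0.$$
Let $U=\Omega\cap B_{r_0}\cap\{\delta_*>N_0r_1\}$, a subset of $D\cap B(y,2r_0)$. Then $\mathcal Lf\ge0$ on $U$, and $f\le0$ on $B_{r_0}\setminus U$. Also $f\le W_+\le C$ everywhere. Dynkin's formula, (2.1) and (2.3) give
$$(1-2^{-\lambda_0})W_+(y)\le f(y)\le C\,\mathbb P_y(|X_{\tau_U}|\ge r_0)\le C\,\mathbb E_y\tau_U/\Phi(1)\le CS(y,1).$$
With (5.6), this proves (5.4). ∎

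### Proof of Theorem 1

First let $d\ge2$, and write $\delta=\delta_D(x)$. If $\delta\ge R$, then $\Psi(x,R)=1$ and $S(x,R)\asymp1$. So assume $\delta<R$, and put $E=1+\int_\delta^R\varepsilon_D^2\,dr/r$.

Let $\mu$ be the measure $\mathbf 1_{[\delta,R]}\varepsilon_D^2\,dr/r$, plus a unit mass at $R$, plus a unit mass at $r_a$ if $a>0$. Define
$$\sigma(r)^2=16\int\frac{\mu(d\rho)}{\cosh(2\eta\log(r/\rho))}.$$
Then (5.2) holds, and $\int_0^\infty\sigma^2dr/r\le CE$. Moreover $\sigma\ge\varepsilon_D$ on $[\delta,4R]$. For $r\le R/2$, this follows from $\varepsilon_D\ge\varepsilon_D(r)/2$ on $[r,2r]$. On $[R/2,4R]$, it follows from $\sigma\ge1$.

Cut $[\delta,R]$ at the points $2^{-k}R$. Call a piece *bad* if $\sigma>\varepsilon_0$ somewhere on it. On a bad piece, $\sigma\ge\varepsilon_0/2$ everywhere, so there are at most $CE$ bad pieces. The top piece is bad. Merge consecutive pieces that are not bad. This partitions $[\delta,R]$ into at most $CE$ intervals, each of which is bad or satisfies the hypotheses of Proposition 5.2.

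We claim that for each such interval $[r_1,r_2]$,
$$\frac{S(x,r_2)}{S(x,r_1)}=e^{O(I)}\Psi(x;r_1,r_2),\qquad I=1+\int_{r_1}^{r_2}\sigma^2\frac{dr}r.\tag{5.7}$$
Put $r'=4Nr_1/\kappa$. If $r_2\le r'$, then both $S(x,r_2)/S(x,r_1)$ and $\Psi(x;r_1,r_2)$ are comparable to $1$, the former by (2.3). This covers all bad intervals. So assume $r_2>r'$.

*Lower bound.* Let $B_x$ be the ball of Lemma 2.1 at scale $r'$. On it, $\delta_D\ge Nr_1$. The Markov property and (2.3) give
$$S(x,r_2)\ge\mathbb P_x(\tau_D>\Phi(r')+\Phi(r_2))\ge cS(x,r_1)\inf_{y\in B_x}S(y,r_2).$$
Now use (5.4). By (2.5), $\Psi(y;r_1,r_2)\asymp\Psi(x;r_1,r_2)$ for $y\in B_x$.

*Upper bound.* Fatness gives $\Theta_D(x,r)\le1-\kappa^d$ for $r\le R$. Use this for $r\le|x-y|$, and use (2.5) for $r\ge|x-y|$. We obtain
$$\Psi(y;r_1,r_2)\le C\,\Psi(x;r_1,r_2)\Big(1\vee\frac{\Phi(|x-y|)}{\Phi(r_1)}\Big)^{1-\kappa^d}.$$
By (1.1), the last factor has bounded integral against $p(\Phi(r_1),x,y)\,dy$. Hence (2.3), (2.4) and (5.3) give
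$$S(x,r_2)\le C\int_Dp_D(\Phi(r_1),x,y)S(y,r_2)\,dy\le e^{CI}S(x,r_1)\Psi(x;r_1,r_2).$$
This proves (5.7).

Multiply (5.7) over the partition. The numbers $I$ sum to at most $CE$, while $S(x,\delta)\asymp1$ and $\Psi(x,\delta)=1$. This proves the theorem for $d\ge2$.

For $d=1$, apply the result to $D\times\mathbb R$. This set is $\kappa$-fat up to scale $R$, and its flatness is at most $\varepsilon_D$. The survival probability and $\mathbb P_x(X_u\notin D)$ are unchanged by taking the product. Lemma 2.2 finishes the proof. ∎

### Proof of Theorem 2

Part (i) follows from Theorem 1 at scale $\Phi^{-1}(t)$, (2.4) and Lemma 2.2.

For (ii), put $t_0=\Phi(R)$ and $\psi=S(\cdot,R)\asymp\Psi(\cdot,R)$. By (2.4),
$$p_D(t_0,x,y)\asymp R^{-d}\psi(x)\psi(y).$$
Fatness and (2.2) give $\|\psi\|_2^2\asymp R^d$. Let $\phi_1\ge0$ be the normalized principal eigenfunction. Its eigenvalue equation gives
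$$e^{-\lambda_1t_0}\phi_1\asymp R^{-d}\langle\psi,\phi_1\rangle\psi.$$
It follows that $\phi_1\asymp R^{-d/2}\psi$ and $e^{-\lambda_1t_0}\asymp1$. Thus $p_D(t_0,x,y)\asymp e^{-\lambda_1t_0}\phi_1(x)\phi_1(y)$. Apply the killed semigroup at time $t-t_0$ to both sides. ∎

### Proof of Corollary 3

By Theorem 2, taking $x=y$ for necessity, (1.2) is equivalent to the boundedness of
$$\int_{\delta_D(x)}^{r}\big(\Theta_D(x,\rho)-\tfrac12\big)\,d\log\Phi(\rho),\qquad x\in D,\quad\delta_D(x)<r<R.$$
If (1.4) holds, replace $x$ by a nearest boundary point using (2.5), and split the integral at $r_a$. The resulting bound does not depend on $a$.

Conversely, given $\xi\in\partial D$ and $r_1<R$, fatness provides $x\in B(\xi,r_1)$ with $\kappa r_1\le\delta_D(x)\le r_1$. By (2.5), the integrals $\int_{r_1}^{r_2}(\Theta_D(\xi,\cdot)-\frac12)\,d\log\Phi$ are then uniformly bounded. Apply this on each side of $r_a$ to obtain (1.4). ∎

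## 6. Proof of Theorem 4

We construct a domain that occupies exactly half of every circle around the origin, but whose half-circles turn back and forth. The volume density at the origin does not detect this turning, but it costs energy. The argument is in the spirit of Carleman's method and of Hardy inequalities in twisted tubes [EKK].

By (2.4), it suffices to disprove $S(x,1)\asymp\Psi(x,1)$. Taking products with $\mathbb R^{d-2}$ and using Lemma 2.2, we may assume $d=2$. Put $s=\alpha/2$.

**The domain.** Let $r_k=16^{-k}$. Choose $\chi_0\in C_c^\infty((1/2,4))$ with $\chi_0=1$ on $[3/4,2]$. Set
$$h(z)=c_1\sum_{k\ge1}\ell(r_k)\,z\,\chi_0(|z|/r_k),\qquad D=\{x_2>h(x_1)\},$$
with $c_1>0$ so small that $|h'|\le1/10$.

The summands have disjoint supports. The $k$th has first derivative $O(\ell(r_k))$ and second derivative $O(\ell(r_k)/r_k)$. Concavity of $\ell$ therefore gives $h\in C^{1,\ell}$. The set $D$ is $\frac14$-fat at all scales.

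Since $h$ is odd and $|h'|<1$, the set $D$ meets each circle $|x|=r$ in the upper half-circle rotated by some angle $g(r)$. We have
$$g=g_k:=\arctan(c_1\ell(r_k))\ \text{ on }[r_k,2r_k],\qquad g=0\ \text{ on }[5r_k,8r_k].$$
The assumption on $\ell$ gives $\sum g_k^2=\infty$. Also $\Theta_D(0,r)=1/2$ for all $r$.

Suppose, for a contradiction, that $S(x,1)\asymp\Psi(x,1)$. Let $U=D\cap B_{1/32}$, and let $u(x)=\mathbb E_x\tau_U$ on $U$ and $u=0$ elsewhere. By (2.3), $u\asymp S(\cdot,1)$ near $0$. By (2.5),
$$u(x)\le C|x|^s\ \text{ everywhere},\qquad u(x)\ge c|x|^s\ \text{ for small }x\text{ with }x_2\ge|x|/2.\tag{6.1}$$

**An energy bound.** The function $u\in H^s(\mathbb R^2)$ is the weak solution of $(-\Delta)^su=1$ in $U$ with zero exterior values. Let $V(x,z)$, $z>0$, be its Caffarelli–Silvestre extension [CaS]. This is the convolution of $u$ with the probability kernel $c\,z^{2s}(|x|^2+z^2)^{-1-s}$. It has finite weighted energy, and for smooth compactly supported $\zeta$,
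$$\int_{\mathbb R^3_+}z^{1-2s}\,\nabla V\cdot\nabla(\zeta V)=c_s\int_{\mathbb R^2}\zeta(x,0)u(x)\,dx.\tag{6.2}$$

For $\theta$ in the upper hemisphere $S^2_+$, write $V(e^\tau\theta)=e^{s\tau}F(\tau,\theta)$. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(S^2_+,\theta_3^{1-2s}d\theta)$. The kernel has a finite moment of order $s$. So (6.1) shows that $F$ is bounded, and that $\|F(\tau)\|\ge c$ for all $\tau$ below some $\tau_0<0$.

Take $\zeta=e^{-2\tau}\chi(\tau)$ in (6.2), with $\chi\in C_c^\infty((-\infty,\tau_0))$. Integrating by parts in $\tau$ gives
$$\int\chi\,\mathcal Q\,d\tau=\int\Big(\frac{\chi''}2-\chi'\Big)\|F\|^2d\tau+c_s\int\chi\,e^{s\tau}\Big(\int_{\partial S^2_+}F\Big)d\tau,\tag{6.3}$$
where
$$\mathcal Q=\|\partial_\tau F\|^2+\|\nabla_\theta F\|^2-s(2-s)\|F\|^2.$$

Consider the form $\|\nabla_\theta\varphi\|^2$ on functions whose trace vanishes on the half-equator $\{\theta_3=0,\ \theta_2<0\}$. Its spectrum is discrete, by the compact Sobolev embedding for the $A_2$ weight $\theta_3^{1-2s}$. The extension of $(x_2)_+^s$ restricts to
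$$\varphi_0=2^{-s}\big((\theta_2^2+\theta_3^2)^{1/2}+\theta_2\big)^s.$$
This is a positive eigenfunction with eigenvalue $s(2-s)$. That eigenvalue is therefore the lowest one, and it is simple.

Let $\varphi_g$ be $\varphi_0$ rotated by the angle $g$ about the vertical axis. The spectral gap gives, for almost every $\tau$,
$$\mathcal Q(\tau)\ge\|\partial_\tau F\|^2+c\operatorname{dist}\big(F(\tau),\mathbb R\varphi_{g(e^\tau)}\big)^2\ge0.\tag{6.4}$$
In (6.3), take $0\le\chi\le1$ equal to $1$ on $[-T,\tau_0-1]$, with fixed transitions at both ends. The right side stays bounded as $T\to\infty$. Hence the numbers
$$q_k=\int_{\log r_k}^{\log(8r_k)}\mathcal Q\,d\tau,$$
defined for large $k$, are summable.

**The contradiction.** By (6.4), there are $\tau\in[\log r_k,\log 2r_k]$, $\tau'\in[\log5r_k,\log8r_k]$ and real numbers $b,b'$ such that
$$\|F(\tau)-b\varphi_{g_k}\|+\|F(\tau')-b'\varphi_0\|+\|F(\tau)-F(\tau')\|\le C\sqrt{q_k}.$$
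Since $\|F(\tau)\|\ge c$ and $q_k\to0$, $|b|$ is bounded below for large $k$.

Now pair $b\varphi_{g_k}-b'\varphi_0$ with the coordinate function $\theta_1$. We have
$$\langle\varphi_0,\theta_1\rangle=0,\qquad|\langle\varphi_g,\theta_1\rangle|=|\sin g|\,\langle\varphi_0,\theta_2\rangle,\qquad\langle\varphi_0,\theta_2\rangle>0.$$
It follows that $g_k^2\le Cq_k$ for large $k$. This contradicts $\sum g_k^2=\infty$. ∎

## References

[BGR1] K. Bogdan, T. Grzywny, M. Ryznar, Heat kernel estimates for the fractional Laplacian with Dirichlet conditions, *Ann. Probab.* 38 (2010).

[BGR2] K. Bogdan, T. Grzywny, M. Ryznar, Dirichlet heat kernel for unimodal Lévy processes, *Stochastic Process. Appl.* 124 (2014).

[CaS] L. Caffarelli, L. Silvestre, An extension problem related to the fractional Laplacian, *Comm. Partial Differential Equations* 32 (2007).

[CK] Z.-Q. Chen, T. Kumagai, Heat kernel estimates for jump processes of mixed types on metric measure spaces, *Probab. Theory Related Fields* 140 (2008).

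[CKS1] Z.-Q. Chen, P. Kim, R. Song, Dirichlet heat kernel estimates for $\Delta^{\alpha/2}+\Delta^{\beta/2}$, *Illinois J. Math.* 54 (2010); arXiv:0910.3266.

[CKS2] Z.-Q. Chen, P. Kim, R. Song, Dirichlet heat kernel estimates for rotationally symmetric Lévy processes, *Proc. London Math. Soc.* 109 (2014); arXiv:1303.6449.

[CKSV] S. Cho, P. Kim, R. Song, Z. Vondraček, Factorization and estimates of Dirichlet heat kernels for non-local operators with critical killings, *J. Math. Pures Appl.* 143 (2020); arXiv:1809.01782.

[CS1] S. Cho, R. Song, Approximate factorizations for non-symmetric jump processes, arXiv:2504.14763.

[CS2] S. Cho, R. Song, Abnormal boundary decay for stable operators, arXiv:2510.03961.

[EKK] T. Ekholm, H. Kovařík, D. Krejčiřík, A Hardy inequality in twisted waveguides, *Arch. Ration. Mech. Anal.* 188 (2008).

[FH] S. Friedland, W. K. Hayman, Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions, *Comment. Math. Helv.* 51 (1976).

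[GKK] T. Grzywny, K.-Y. Kim, P. Kim, Estimates of Dirichlet heat kernel for symmetric Markov processes, *Stochastic Process. Appl.* 130 (2020).

[GR] F. Grube, X. Ros-Oton, Boundary regularity for general elliptic operators of order $2s$, arXiv:2605.18711.

[KM] V. Kozlov, V. Maz'ya, Asymptotic formula for solutions to elliptic equations near the Lipschitz boundary, *Ann. Mat. Pura Appl.* 184 (2005).

[LXZ] Y. Lian, W. Xu, K. Zhang, Boundary Lipschitz regularity and the Hopf lemma on Reifenberg domains for fully nonlinear elliptic equations, arXiv:1912.11958.

[Sp] F. Spitzer, A combinatorial lemma and its application to probability theory, *Trans. Amer. Math. Soc.* 82 (1956).

[W] S. E. Warschawski, On conformal mapping of infinite strips, *Trans. Amer. Math. Soc.* 51 (1942).
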